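\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uc}{uc}
\newcommand{\buc}{\underline{\uc}}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Symmetries of Ulrich modules on sums of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bl\"aser, Eisenbud and Schreyer conjectured that a sum of $c$ squarefree monomials of degree $d$ in disjoint variables has Ulrich complexity $d^{c-2}$. We prove that if an Ulrich module on this hypersurface has rank $r$ and moves in a torus orbit of dimension $\delta$, then $d^{c-2}$ divides $rd^\delta$.

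This gives the conjectured bound for all torus-invariant modules and all rigid modules. It also shows that the sum of three monomials is never a Pfaffian when $d\ge3$, and proves the conjecture for $(c,d)=(3,4)$. In contrast, the sum of three monomials is always a limit of Pfaffians, so the border version of the conjecture fails by an unbounded factor. The conjecture itself is not settled in general.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a nonzero complex form of degree $d\ge2$. A \emph{linear factorization of $f$ of rank $r$} is an $rd\times rd$ matrix $A$ of linear forms such that $\det A$ is a nonzero constant times $f^r$ and
\begin{equation}\label{eq:MF}
AB=fI
\end{equation}
for some polynomial matrix $B$. When $f$ is irreducible, the cokernels of these matrices are the graded \emph{Ulrich modules} of rank $r$ on the hypersurface $f=0$. Writing $f$ as a determinant of linear forms gives a factorization of rank one, and writing it as a Pfaffian gives one of rank two.

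Every form has a linear factorization \cite{BH,HUB}. Bl\"aser, Eisenbud and Schreyer \cite{BES} call the least possible rank the \emph{Ulrich complexity} $\uc(f)$, and propose it as a counterpart to determinantal complexity. The existence theorem reduces, by linear substitution, to the forms
\[
W_{c,d}=\sum_{i=1}^c\ \prod_{j=0}^{d-1}x_{ij}.
\]
For these the construction of Backelin and Herzog has rank $d^{c-2}$, and this is expected to be optimal \cite{BES}.

\begin{conj}\label{conj:BES}
For all $c,d\ge2$ we have $\uc(W_{c,d})=d^{c-2}$.
\end{conj}

There is nothing to prove when $c=2$. The case $d=2$ follows from the theory of Clifford modules, and $c=d=3$ is treated in \cite{BES}. We know of no other cases in the literature. Restriction to a smooth linear section gives access to general results, such as the lower bound of Lopez, Raychaudhury and Takahashi \cite{LRT} and the obstruction of \cite{Kth}. These do not give the conjecture. Even the conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} would supply only the bound $2^{c-2}$.

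We use instead the torus
\[
T=\Big\{(t_{ij})\in(\C^\times)^{cd}\ \Big|\ \prod_jt_{ij}=1\text{ for every }i\Big\},
\]
which rescales the variables and fixes $W_{c,d}$. It acts on the equivalence classes of linear factorizations. Write $\delta(A)$ for the dimension of the orbit of $A$, and $R$ for the homogeneous coordinate ring of $W_{c,d}=0$.

\begin{theorem}\label{thm:div-intro}
If $A$ is a linear factorization of $W_{c,d}$ of rank $r$, then
\[
d^{c-2}\quad\text{divides}\quad r\,d^{\delta(A)}.
\]
Moreover $\delta(A)\le\dim\Ext^1_R(E,E)_0$, where $E=\coker A$.
\end{theorem}

We draw two consequences. The first is the conjecture under a symmetry hypothesis, for all $c$ and $d$. Its analogue for the determinantal complexity of the permanent is the theorem of Landsberg and Ressayre \cite{LR}.

\begin{cor}\label{cor:inv-intro}
The least rank of a $T$-invariant linear factorization of $W_{c,d}$ is $d^{c-2}$. Every Ulrich module $E$ with $\Ext^1_R(E,E)_0=0$ has rank divisible by $d^{c-2}$.
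\end{cor}

The second has no such hypothesis. For three monomials, a factorization of rank two is forced to inherit the symmetry of the form.

\begin{theorem}\label{thm:pf-intro}
Let $d\ge3$. Then $W_{3,d}$ is not the Pfaffian of a matrix of linear forms, and $\uc(W_{3,d})\ge3$. If $d$ is even, then $\uc(W_{3,d})\ge4$. In particular $\uc(W_{3,4})=4$, as Conjecture~\ref{conj:BES} predicts.
\end{theorem}

One might hope to obtain Theorem~\ref{thm:pf-intro} from numerical invariants which do not change when the form is perturbed. Our last result rules this out. Define the \emph{border Ulrich complexity} $\buc(f)$ to be the least $r$ such that $f$ is a limit of forms of Ulrich complexity at most $r$, of the same degree and in the same variables.

\begin{theorem}\label{thm:border-intro}
Conjecture~\ref{conj:BES} is false for border Ulrich complexity:
\begin{enumerate}
\item[(a)] $\buc(W_{3,d})=2$ for every $d\ge2$, whereas the conjectured value of $\uc$ is $d$;
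\item[(b)] $\buc(W_{5,3})\le9$, whereas the conjectured value of $\uc$ is $27$.
\end{enumerate}
\end{theorem}

For $d=3$, the upper bound in (a) also follows from Strassen's degeneration of $2\times2$ matrix multiplication to three independent products \cite{Str}. Theorems~\ref{thm:pf-intro} and~\ref{thm:border-intro} together give $\buc(W_{3,d})<\uc(W_{3,d})$ in every degree $d\ge3$.

\begin{remark}
We do not prove or disprove Conjecture~\ref{conj:BES} in general, and we do not know whether $\uc(W_{3,d})$ is unbounded. By Theorem~\ref{thm:div-intro}, a counterexample must be moved by $T$. By Theorem~\ref{thm:border-intro}, a proof must use a property of $W_{c,d}$ which can be destroyed by an arbitrarily small perturbation.
\end{remark}

\subsection*{Conventions}
The ground field is $\C$. Linear factorizations $A$ and $A'$ are \emph{equivalent} if $A'=PAQ^{-1}$ for constant invertible matrices $P,Q$. The singular locus of a form is the common zero set of its partial derivatives, and its codimension is measured in the ambient affine space. The \emph{$i$th block} of variables is $x_{i0},\dots,x_{i,d-1}$. A point is singular for $W_{c,d}$ exactly when at least two coordinates vanish in every block. The singular locus therefore has codimension $2c$, and $W_{c,d}$ is irreducible for $c\ge2$.

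\subsection*{Organization}
Section~\ref{sec:torus} studies the torus action and proves Theorem~\ref{thm:div-intro} and Corollary~\ref{cor:inv-intro}. Section~\ref{sec:small} treats factorizations of small rank and proves Theorem~\ref{thm:pf-intro}. The degenerations needed for Theorem~\ref{thm:border-intro} are constructed in Section~\ref{sec:limits}.

\section{The torus action}\label{sec:torus}

\subsection{Stabilizers and deformations}
Fix a linear factorization $A$ of $W_{c,d}$ of size $n=rd$, and set
\[
G_A=\{(t,P,Q)\in T\times GL_n\times GL_n\mid A(tx)=PA(x)Q^{-1}\}.
\]
This is a closed subgroup, so its image $T_A\subset T$ is a closed subgroup as well.

\begin{definition}
We put $\delta(A)=\dim T-\dim T_A$, and call $A$ \textbf{$T$-invariant} if $T_A=T$.
\end{definition}

Since $T$ is connected, $A$ is invariant exactly when $\delta(A)=0$. Symmetries can be detected to first order, as follows.

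\begin{lemma}\label{lemma:exp}
Let $A$ be a square matrix of linear forms on $\C^N$, and let $v\in\mathfrak{gl}_N$. If $A(vx)=PA(x)-A(x)Q$ for constant matrices $P,Q$, then
\[
A(e^vx)=e^PA(x)e^{-Q}.
\]
\end{lemma}
\begin{proof}
The linear map $x\mapsto A(x)$ intertwines $v$ with the operator $Z\mapsto PZ-ZQ$. It therefore intertwines their exponentials.
\end{proof}

\begin{lemma}\label{lemma:ext}
For $E=\coker A$ we have $\delta(A)\le\dim\Ext^1_R(E,E)_0$.
\end{lemma}
\begin{proof}
The module $E$ has the periodic resolution \cite{Eis}
\[
\cdots\xrightarrow{\ A\ }R(-d)^n\xrightarrow{\ B\ }R(-1)^n\xrightarrow{\ A\ }R^n\longrightarrow E\longrightarrow0.
\]
For $v$ in the Lie algebra $\mathfrak t$ of $T$, let $\partial_v$ be differentiation along the vector field $x\mapsto vx$. Then $\partial_vW_{c,d}=0$ and $(\partial_vA)(x)=A(vx)$. Differentiating \eqref{eq:MF} gives
\[
(\partial_vA)B=-A(\partial_vB).
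\]
Hence the composite of $\partial_vA\colon R(-1)^n\to R^n$ with the projection to $E$ is a cocycle of degree zero. This defines a linear map $\kappa\colon\mathfrak t\to\Ext^1_R(E,E)_0$.

If $\kappa(v)=0$, then $\partial_vA=PA-AQ$ over $R$, and $P,Q$ are constant for degree reasons. The same identity holds over the polynomial ring, since its entries have degree $1<d$. Lemma~\ref{lemma:exp} now gives $\exp(\ker\kappa)\subset T_A$. Thus $\dim T_A\ge\dim\ker\kappa$, and $\delta(A)$ is at most the rank of $\kappa$.
\end{proof}

\subsection{Divisibility of the rank}
Let $H\cong\mu_d^c$ be the group which multiplies each block by its own $d$th root of unity. Because a block has $d$ variables, $H$ lies in $T$. Write $\chi_i\colon H\to\mu_d$ for the character by which $H$ acts on the $i$th block, and $\Delta\subset H$ for the diagonal subgroup. The group $H/\Delta$ has order $d^{c-1}$, and its characters are generated by the ratios $\chi_i\chi_1^{-1}$.

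\begin{prop}\label{prop:div}
Let $T_A^0$ be the identity component of $T_A$, and let $K$ be the image of $H\cap T_A^0$ in $H/\Delta$. Then $|K|$ divides $n$.
\end{prop}
\begin{proof}
The identity component of $G_A$ maps onto $T_A^0$. A surjection of connected linear algebraic groups carries maximal tori onto maximal tori \cite[Proposition 11.14]{Bor}, so some torus $T'\subset G_A$ maps onto $T_A^0$. Let $H'\subset T'$ be the inverse image of $H\cap T_A^0$. It is a diagonalizable group, and it has two $n$-dimensional representations $h\mapsto P_h$ and $h\mapsto Q_h$.

Let $e_i$ be the point whose coordinates are $1$ in the $i$th block and $0$ elsewhere. Since $W_{c,d}(e_i)=1$, the matrix $A(e_i)$ is invertible. An element $h\in H'$ sends $e_i$ to $\chi_i(h)e_i$, so the linearity of $A$ gives
\[
\chi_i(h)A(e_i)=P_hA(e_i)Q_h^{-1}.
\]
Thus $P\cong\chi_i\otimes Q$ for every $i$, and consequently $Q\cong\chi_i\chi_1^{-1}\otimes Q$.

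Since $H'$ maps onto $K$, the ratios $\chi_i\chi_1^{-1}$ generate a subgroup of order $|K|$ in the character group of $H'$. The representation $Q$ is a sum of characters, and we have shown that their multiplicities are constant on the cosets of this subgroup. Hence $|K|$ divides $\dim Q=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div-intro}]
Put $\delta=\delta(A)$. The group $H/(H\cap T_A^0)$ embeds in the $d$-torsion of the $\delta$-dimensional torus $T/T_A^0$, so its order divides $d^\delta$. The index of $K$ in $H/\Delta$ therefore divides $d^\delta$, and $d^{c-1}$ divides $|K|d^\delta$. By Proposition~\ref{prop:div}, $d^{c-1}$ divides $rd^{\delta+1}$. The remaining assertion is Lemma~\ref{lemma:ext}.
\end{proof}

\subsection{The standard factorization}
We recall the construction of Backelin and Herzog \cite{BH} in a basis which displays its symmetry. Fix a primitive $d$th root of unity $\zeta$, and take a basis $\mathbf e_a$ indexed by $a\in(\mathbb Z/d)^c$. Represent each $a_i$ by an integer between $0$ and $d-1$. Writing $1_i$ for the $i$th unit vector, define
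\[
\Gamma_i\,\mathbf e_a=\zeta^{a_1+\cdots+a_{i-1}}\,x_{i,a_i}\,\mathbf e_{a+1_i},\qquad \Gamma=\Gamma_1+\cdots+\Gamma_c.
\]
Then $\Gamma_j\Gamma_i=\zeta\Gamma_i\Gamma_j$ for $i<j$, and $\Gamma_i^d=(\prod_jx_{ij})I$. The quantum binomial theorem gives $\Gamma^d=W_{c,d}I$.

Let $V_k$ be the span of those $\mathbf e_a$ with $\sum a_i\equiv k\pmod d$. The block $A_{\mathrm{std}}\colon V_0\to V_1$ of $\Gamma$ has size $d^{c-1}$, and it satisfies \eqref{eq:MF} with $B=\Gamma^{d-1}|_{V_1}$. Its determinant divides a power of the irreducible form $W_{c,d}$. Hence it is a linear factorization of rank $d^{c-2}$.

\begin{lemma}\label{lemma:std}
The factorization $A_{\mathrm{std}}$ is $T$-invariant.
\end{lemma}
\begin{proof}
For $t\in T$, let $g$ be the diagonal operator which multiplies $\mathbf e_a$ by
\[
g(a)=\prod_{i=1}^c\ \prod_{0\le j<a_i}t_{ij}.
\]
We have $g(a+1_i)=t_{i,a_i}g(a)$ for every $a$. When $a_i=d-1$ this uses $\prod_jt_{ij}=1$. It follows that $\Gamma(tx)=g\Gamma(x)g^{-1}$, and $g$ preserves $V_0$ and $V_1$.
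\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv-intro}]
Under either hypothesis $\delta(A)=0$, so $d^{c-2}$ divides the rank by Theorem~\ref{thm:div-intro}. Lemma~\ref{lemma:std} supplies an invariant factorization of rank $d^{c-2}$.
\end{proof}

\section{Factorizations of small rank}\label{sec:small}

\subsection{Ranks one and two}
The following facts are standard; compare \cite{Bea}. We include the argument because our hypersurfaces are singular.

\begin{lemma}\label{lemma:small}
Let $f$ be a form of degree $d\ge2$ whose singular locus has codimension at least $5$, and let $A$ be a linear factorization of $f$ of rank $r$.
\begin{enumerate}
\item[(a)] We have $r\ge2$, and $r(d-1)$ is even.
\item[(b)] If $r=2$, then $f$ is the Pfaffian of a skew-symmetric $2d\times2d$ matrix of linear forms.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a general linear section $X\subset\mathbb P^4$ of $f=0$ is a smooth threefold. The cokernel of $A$ on $X$ is a vector bundle $\mathcal E$ of rank $r$, and $\det\mathcal E=\mathcal O_X(a)$ for an integer $a$ by the Lefschetz theorem. Let $C\subset X$ be a smooth plane section. The sequence
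\[
0\to\mathcal O_{\mathbb P^2}(-2)^{rd}\to\mathcal O_{\mathbb P^2}(-1)^{rd}\to\mathcal E|_C(-1)\to0
\]
gives $\chi(\mathcal E|_C(-1))=0$. By Riemann--Roch,
\[
ad=rd+\frac{rd(d-3)}2,
\]
so $2a=r(d-1)$. If $r=1$, then $\mathcal E=\mathcal O_X(a)$ with $a\ge1$. This is impossible, since the linear resolution on $\mathbb P^4$ gives $H^0(\mathcal E(-1))=0$.

For (b), let $R_f$ be the coordinate ring of the whole hypersurface. It is regular in codimension three, so it is factorial by Grothendieck's theorem on complete intersections \cite[Expos\'e XI]{SGA}. The module $E=\coker A$ is maximal Cohen--Macaulay, hence reflexive, and $(\Lambda^2E)^{**}\cong R_f(b)$ for some $b$. The resulting alternating pairing defines a map $E\to\Hom(E,R_f(b))$. This is a map of reflexive modules and an isomorphism in codimension one, so it is an isomorphism.

By \cite[Theorem B]{Bea}, an arithmetically Cohen--Macaulay sheaf on an integral hypersurface which carries an invertible skew form has a resolution by a skew-symmetric matrix. We may remove nonzero constant entries from that matrix by splitting off $2\times2$ blocks under congruence. What remains is a minimal presentation of $E$, so it is linear of size $2d$. Its Pfaffian is a nonzero constant times $f$, and we rescale.
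\end{proof}

\subsection{Pfaffians inherit symmetries}
Let $Y=(y_{ij})$ be the generic skew-symmetric matrix of size $2d$, with $d\ge3$. The partial derivatives $p_{ij}=\partial\Pf(Y)/\partial y_{ij}$, for $i<j$, are the signed Pfaffians of size $2d-2$. We need two facts from the resolution of the ideal which they generate; see \cite{JP,JPW} and \cite[Section 6.4]{Wey}.
\begin{enumerate}
\item[(i)] The ideal $(p_{ij})\subset\C[Y]$ is perfect of grade $6$.
\item[(ii)] The syzygies of the $p_{ij}$ are generated by the linear relations
\[
\sum_{i<j}(UY+YU^{\mathsf T})_{ij}\,p_{ij}=0,\qquad U\in\mathfrak{sl}_{2d}.
\]
\end{enumerate}
We also use generic perfection \cite[Theorem 3.5]{BV}. If the image of $(p_{ij})$ in a Noetherian $\C[Y]$-algebra is a proper ideal of grade at least $6$, then the length six free resolution of $\C[Y]/(p_{ij})$ remains acyclic after base change to that algebra.

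The next statement is a form of rigidity for Pfaffian representations. The endomorphism bundles of rank two arithmetically Cohen--Macaulay bundles on smooth hypersurfaces were studied in \cite{KRR}.

\begin{prop}\label{prop:rigid}
Let $M$ be a skew-symmetric $2d\times2d$ matrix of linear forms on $\C^N$, with $d\ge3$. Suppose that the singular locus of $f=\Pf M$ has codimension at least $6$. If $v\in\mathfrak{gl}_N$ satisfies $\partial_vf=0$, then there is $U\in\mathfrak{sl}_{2d}$ with
\[
M(e^vx)=e^UM(x)e^{U^{\mathsf T}}.
\]
\end{prop}
\begin{proof}
By the chain rule, the partial derivatives of $f$ lie in the proper ideal $(p_{ij}(M))\subset\C[x]$. This ideal therefore has grade at least $6$. By (i), (ii) and generic perfection, the syzygies of the $p_{ij}(M)$ are generated by the matrices $UM+MU^{\mathsf T}$.

Applying the chain rule to $\partial_vf=0$ gives
\[
\sum_{i<j}M_{ij}(vx)\,p_{ij}(M(x))=0.
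\]
Thus $M(vx)$ is itself a syzygy. Its entries are linear, so it is a combination of the generators with constant coefficients. In other words,
\[
M(vx)=UM(x)+M(x)U^{\mathsf T}
\]
for some $U\in\mathfrak{sl}_{2d}$. Now apply Lemma~\ref{lemma:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf-intro}]
The singular locus of $W_{3,d}$ has codimension $6$. Suppose that $W_{3,d}=\Pf M$. Then $M$ is a linear factorization of rank two. Since $\exp\colon\mathfrak t\to T$ is surjective, Proposition~\ref{prop:rigid} shows that $M$ is $T$-invariant. Theorem~\ref{thm:div-intro} then says that $d$ divides $2$, contrary to $d\ge3$.

By Lemma~\ref{lemma:small}, there is consequently no linear factorization of rank one or two. When $d$ is even, part (a) of that lemma also excludes rank three. For $d=4$ the standard factorization has rank four, so $\uc(W_{3,4})=4$.
\end{proof}

\section{Limits of forms of small complexity}\label{sec:limits}

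\subsection{A ladder of Pfaffians}
In this subsection we denote the three blocks of $W_{3,d}$ by $x_j,y_j,z_j$, for $0\le j<d$.

Consider a graph on the $2d$ vertices $p,q$ and $u_j,v_j$ for $1\le j<d$. Set $u_0=v_0=p$ and $u_d=v_d=q$. Its edges are labelled as follows:
\[
\begin{array}{ll}
x_j\colon\ v_ju_{j+1}\quad(0\le j<d),\qquad& y_j\colon\ u_jv_{j+1}\quad(0\le j<d),\\[2pt]
z_j\colon\ u_jv_j\quad(1\le j<d),& z_0\colon\ pq.
\end{array}
\]
The edges of each block form a perfect matching.

\begin{lemma}\label{lemma:ladder}
Any perfect matching other than these three contains $z_0$, contains neither $x_0$ nor $y_0$, and contains some $x_j$ or $y_j$ with $j\ge1$.
\end{lemma}
\begin{proof}
The vertex $p$ is covered by exactly one of $x_0,y_0,z_0$. Suppose a matching contains $x_0,\dots,x_{j-1}$, where $1\le j<d$. The neighbours of $v_j$ are $u_{j-1},u_j,u_{j+1}$, and the first two are already matched to other vertices. Hence the matching contains $x_j$. By induction, a matching which contains $x_0$ consists of the $x$-edges. The same argument applies to $y_0$.

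Every other matching contains $z_0$. Unless it consists of the $z$-edges, it must use some $x_j$ or $y_j$ with $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border-intro}(a)]
Orient the edges arbitrarily, and let $M$ be the skew-symmetric adjacency matrix whose entries are the labels. For $\epsilon\ne0$, define $M_\epsilon$ by multiplying $x_j$ and $y_j$ by $\epsilon$ for $j\ge1$, and multiplying $x_0$ and $y_0$ by $\epsilon^{1-d}$. The Pfaffian is a signed sum over perfect matchings, so Lemma~\ref{lemma:ladder} gives
\[
\Pf M_\epsilon=\pm\prod_jx_j\pm\prod_jy_j\pm\prod_jz_j+O(\epsilon).
\]
Reversing some of the edges $x_0,y_0,z_0$ makes all three signs positive. Letting $\epsilon\to0$ shows that $\buc(W_{3,d})\le2$.

The dimension of the singular locus of a form is upper semicontinuous. Every form close to $W_{3,d}$ therefore has singular locus of codimension at least $6$, and has no factorization of rank one by Lemma~\ref{lemma:small}(a). Thus $\buc(W_{3,d})=2$.
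\end{proof}

\subsection{The Cartan cubic}
The norm of the $27$-dimensional exceptional Jordan algebra can be written in the classical form
\[
\mathcal N(M,u,v)=\Pf M+u^{\mathsf T}Mv,
\]
where $M$ is skew-symmetric of size $6$ and $u,v\in\C^6$. Its linear factorization was used by Iliev and Manivel \cite{IM}, and made explicit by Kim and Schreyer \cite{KS}.

\begin{lemma}[\cite{IM,KS}]\label{lemma:cartan}
The cubic $\mathcal N$ has a linear factorization of rank $9$.
\end{lemma}
\begin{proof}
Write $\langle\ ,\ \rangle$ for the trace form, $a\mapsto a^\#$ for the quadratic adjoint, and $a\times b=(a+b)^\#-a^\#-b^\#$. The derivative of $\mathcal N$ at $a$ in the direction $b$ is $\langle a^\#,b\rangle$. Differentiating the adjoint identity $(a^\#)^\#=\mathcal N(a)a$ gives
\[
a^\#\times(a\times b)=\langle a^\#,b\rangle a+\mathcal N(a)b.
\]
We also have $\langle a,a\times b\rangle=2\langle a^\#,b\rangle$. The operators
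\[
A(a)b=a\times b,\qquad B(a)w=a^\#\times w-\tfrac12\langle a,w\rangle a
\]
therefore satisfy $BA=\mathcal NI$, and hence $AB=\mathcal NI$. Since $\mathcal N$ is irreducible and $A$ is linear of size $27$, its determinant is a nonzero constant times $\mathcal N^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border-intro}(b)]
Take $M$ to be tridiagonal with $M_{i,i+1}=m_i$, and put $u_6=v_1=0$. In the remaining fifteen variables, $\mathcal N$ becomes
\[
\sum_{i=1}^5u_im_iv_{i+1}+F,\qquad F=m_1m_3m_5-u_3m_2v_2-u_4m_3v_3-u_5m_4v_4.
\]
The first sum is $W_{5,3}$, after renaming the variables.

Multiply $m_1,v_2,v_3,u_5$ by $\epsilon$, multiply $u_1$ by $\epsilon^{-2}$, and multiply $u_2,v_6$ by $\epsilon^{-1}$. Each of the five monomials of $W_{5,3}$ is unchanged, while each term of $F$ is multiplied by $\epsilon$. Thus $W_{5,3}+\epsilon F$ is obtained from $\mathcal N$ by a linear substitution whenever $\epsilon\ne0$. By Lemma~\ref{lemma:cartan} it has Ulrich complexity at most $9$, and we let $\epsilon\to0$.
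\end{proof}

\end{document}
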